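\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\Rea}{Re}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\wh}{\widehat}

\title{A short proof of Berg's theorem on powers of Stieltjes moment sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Berg characterized the Stieltjes moment sequences whose positive powers are
all Stieltjes moment sequences, and he showed that the data in his
characterization are unique as soon as one power is determinate. We give a
short proof of the whole theorem by working with moments of real order
$t\geq 0$. It rests on Helly's selection theorem and the uniqueness theorem
for moment generating functions, and it makes no use of the L\'evy-Khinchin
formula. As an application we recover the product convolution semigroups
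attached to Bernstein functions.
\end{abstract}

\section{Introduction and main results}

The moment problem on the half-line goes back to Stieltjes \cite{St}. Let
$\M$ be the set of positive measures on $[0,\infty[$ whose moments are all
finite. If
$$
s_n=\int_0^\infty x^n\,d\mu(x),\quad n=0,1,\ldots,
$$
with $\mu\in\M$, then $(s_n)$ is a {\it Stieltjes moment sequence} and $\mu$
is a {\it solution} for it. The sequence is {\it normalized} when $s_0=1$.
When there is just one solution, both the sequence and the solution are
called {\it S-determinate}. Throughout, $0^0=1$.

We write $\mu\diamond\nu$ for the image of $\mu\otimes\nu$ under
$(x,y)\mapsto xy$. A {\it product convolution semigroup} is a weakly
continuous family $(\rho_c)_{c>0}$ of probabilities on $]0,\infty[$ with
$\rho_c\diamond\rho_d=\rho_{c+d}$. A probability $\omega$ on $\mathbb R$ is
{\it infinitely divisible} if for every $k\geq 1$ it equals $\omega_k^{*k}$
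for some probability $\omega_k$.

The purpose of this paper is to give a simpler proof of the following result.

\begin{thm}[Berg {\cite[Theorem 1.4]{B2}}]\label{thm:main}
Let $s_n>0$ for $n\geq 0$. The four statements below are equivalent.
\begin{enumerate}
\item[(i)] Every power $(s_n^c)$, $c>0$, is a normalized Stieltjes moment
sequence.
\item[(ii)] We have
$$
\log s_n=an+bn^2+\int_0^\infty\bigl(x^n-1-n(x-1)\bigr)\,d\sigma(x),
\quad n\geq 0,
$$
where $a\in\mathbb R$, $b\geq 0$, and $\sigma$ is a positive Radon measure on
$[0,\infty[\setminus\{1\}$ with $\int_0^\infty(1-x)^2\,d\sigma(x)<\infty$ and
$\int_2^\infty x^n\,d\sigma(x)<\infty$ for $n\geq 3$.
\item[(iii)] For some $\eps\in\,]0,1]$ and some infinitely divisible
probability $\omega$ on $\mathbb R$,
$$
s_n=(1-\eps)\delta_{0n}+\eps\int_{-\infty}^\infty e^{-ny}\,d\omega(y),
\quad n\geq 0.
$$
\item[(iv)] For some $\eps\in\,]0,1]$ and some product convolution semigroup
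$(\rho_c)_{c>0}$,
$$
s_n^c=(1-\eps^c)\delta_{0n}+\eps^c\int_0^\infty x^n\,d\rho_c(x),
\quad n\geq 0,\ c>0.
$$
\end{enumerate}
Suppose that they hold and that $(s_n^{c_0})$ is S-determinate for one
$c_0>0$. Then $a,b,\sigma,\eps,\omega$ and $(\rho_c)_{c>0}$ are unique, $b=0$,
$a=\log s_1$, and $(1-x)^2\,d\sigma(x)$ is S-determinate.
\end{thm}

A representation like (ii) was found earlier by Tyan \cite{Ty}. Berg obtains
(ii) by adapting \cite[Theorem 6.2.6]{BCR}. To go on, he turns $\sigma$ into
a L\'evy measure on the line, applies the L\'evy-Khinchin formula, continues
the resulting Fourier transforms to a half-plane, and gets the existence of
moments from a theorem of Landau. (For the last two steps one can instead
quote the theorem on exponential moments of L\'evy processes
\cite[Theorem 25.17]{Sa}.) He also needs the embedding of an infinitely
divisible law in a convolution semigroup and, for uniqueness, a lemma of Berg
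and Dur\'an \cite{BD} on indeterminate factors. More recently di Dio and
Langer \cite{DL} derived the representation, in several variables as well,
from the generators of positivity preservers. Their approach also rests on
the L\'evy-Khinchin formula.

We quote none of these results. The idea is to replace the integer $n$ in
(ii) by a real variable $t\geq 0$, which gives a function $\psi(t)$. The
exponential series shows that $e^{c\psi}$ is the Mellin transform of a
measure on $[0,\infty[$, so the moments are finite by construction, and an
atom at $0$ is carried along automatically. The second difference of $\psi$ is
the Mellin transform of $2b\delta_1+(1-x)^2\,d\sigma(x)$. A Mellin transform
known for all $t\geq 0$ determines its measure, even when the moments do not.
Therefore the semigroup law and the uniqueness statements come down to
multiplying and dividing positive functions.

The separate ingredients are not new, and our contribution is the way they
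are combined. The compactness argument leading to (ii) is that of
\cite{BCR} and \cite{B2}. Second differences of logarithms are a classical
test for infinite divisibility, cf.\ Horn \cite{H}, and Jab\l o\'nski, Jung
and Stochel \cite{JJS} use second differences to describe conditionally
positive definite sequences and operators. Lemma \ref{lem:psi} is a Mellin
version of the usual compound Poisson approximation, cf.\
\cite[Section 8]{Sa}. Formula (\ref{eq:sin}) is Stieltjes' log-normal example
\cite{St}. The last step of the uniqueness proof establishes a special case
of the lemma from \cite{BD}. Moments of real order are also used in the work
\cite{PV}, \cite{Si} on determinacy of product convolution semigroups.

Theorem \ref{thm:main} is proved in Section 2. In Section 3 we deduce the
results of \cite{B2} about Bernstein functions.

\section{Proofs}

For $\mu\in\M$ put
$$
\wh\mu(t)=\int_0^\infty x^t\,d\mu(x),\quad t\geq 0.
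$$
A function of this form will be called a {\it transform}. We need three
standard facts.

\begin{lemma}\label{lem:basic} Let $\mu,\nu,\mu_1,\mu_2,\ldots\in\M$.
\begin{enumerate}
\item[(a)] The transform of $\mu\diamond\nu$ is $\wh\mu\,\wh\nu$.
\item[(b)] If $\wh\mu=\wh\nu$, then $\mu=\nu$.
\item[(c)] If $\sup_k\wh\mu_k(n)<\infty$ for each integer $n\geq 0$, then a
subsequence of $(\mu_k)$ converges weakly to some $\lambda\in\M$, and
$\wh\mu_k\to\wh\lambda$ pointwise along this subsequence.
\end{enumerate}
\end{lemma}

{\it Proof:} (a) is Tonelli's theorem.

(b) A finite measure on $\mathbb R$ is determined by its moment generating
function if this is finite near $0$, cf.\ \cite[Section 30]{Bi}. The image of
$x\,d\mu(x)$ under $\log$ has the moment generating function $\wh\mu(1+u)$,
$|u|<1$. So $\wh\mu$ determines $\mu$ on $]0,\infty[$, and the total mass
$\wh\mu(0)$ then determines $\mu(\{0\})$.

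(c) Helly's selection theorem \cite[Section 25]{Bi} gives a subsequence with
a vague limit $\lambda$ on $[0,\infty[$. For $R\geq 1$ and an integer
$n\geq t+1$ we have $\int_{x>R}x^t\,d\mu_k(x)\leq\wh\mu_k(n)/R$, which tends
to $0$ uniformly in $k$ as $R\to\infty$. The case $t=0$ makes the convergence
weak. In general the continuous function $x^t$ is uniformly integrable, so
$\wh\mu_k(t)\to\wh\lambda(t)<\infty$. $\quad\square$

\medskip
Thus the class of transforms is closed under sums, products and finite
pointwise limits. It contains the positive constants, hence it contains
$e^F=\sum_j F^j/j!$ whenever it contains $F$. It also contains $e^{ut}$,
$u\in\mathbb R$, which comes from a Dirac measure.

If $Y$ is a centered normal variable with variance $2b>0$, then
$\mathbb E\,e^{zY}=e^{bz^2}$ for $z\in\mathbb C$. Taking $z=t$ shows that
$e^{bt^2}$ is a transform. Adding the imaginary part at $z=t+i\pi/(2b)$ shows
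that
\begin{equation}\label{eq:sin}
e^{bt^2}\bigl(1+e^{-\pi^2/(4b)}\sin\pi t\bigr)
=\mathbb E\Bigl[e^{tY}\Bigl(1+\sin\frac{\pi Y}{2b}\Bigr)\Bigr]
\end{equation}
is a transform too.

By a {\it triple} we mean any $(a,b,\sigma)$ subject to the restrictions in
(ii). Those on $\sigma$ say precisely that $(1-x)^2\,d\sigma(x)\in\M$, so
\begin{equation}\label{eq:mu}
\mu=2b\delta_1+(1-x)^2\,d\sigma(x)
\end{equation}
is a bijection between the pairs $(b,\sigma)$ and the measures $\mu\in\M$.
To a triple we attach the function
\begin{equation}\label{eq:psi}
\psi(t)=at+bt^2+\int_0^\infty\bigl(x^t-1-t(x-1)\bigr)\,d\sigma(x),
\quad t\geq 0.
\end{equation}
The integral converges absolutely, since the integrand has modulus at most
$C_t(1-x)^2(1+x^t)$. (Use Taylor's formula for $|x-1|\leq 1/2$, and estimate
term by term elsewhere.) Let $\Delta^2g(t)=g(t+2)-2g(t+1)+g(t)$. As
$\Delta^2$ sends $1,t,t^2,x^t$ to $0,0,2,x^t(1-x)^2$, we have
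\begin{equation}\label{eq:diff}
\psi(0)=0,\qquad \psi(1)=a+b,\qquad \Delta^2\psi=\wh\mu.
\end{equation}

\begin{lemma}\label{lem:psi}
For every triple and every $c>0$, the function $e^{c\psi}$ is a transform.
\end{lemma}

{\it Proof:} Scaling the triple, we may take $c=1$. If $\sigma$ is finite,
then $\sigma\in\M$ and
$$
e^{\psi(t)}=e^{-\wh\sigma(0)}\,e^{ut}\,e^{bt^2}\,e^{\wh\sigma(t)},
\qquad u=a+\wh\sigma(0)-\wh\sigma(1),
$$
is a product of transforms. In general, the restriction of $\sigma$ to
$\{|x-1|>1/k\}$ is finite, and the corresponding functions $\psi_k$ tend
pointwise to $\psi$ by dominated convergence. $\quad\square$

\bigskip
{\it Proof of Theorem \ref{thm:main}:} Let (i$'$) be statement (i) for
$c=1,1/2,1/3,\ldots$ only. We prove
(i$'$)$\Rightarrow$(ii)$\Rightarrow$(iv)$\Rightarrow$(iii)$\Rightarrow$(i$'$).
This suffices, because (i) contains (i$'$), and (iv) says that the probability
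\begin{equation}\label{eq:lambda}
\lambda_c=(1-\eps^c)\delta_0+\eps^c\rho_c
\end{equation}
is a solution for $(s_n^c)$, which gives (i).

\medskip
``(i$'$)$\Rightarrow$(ii)'' Let $\tau_k$ be a solution for $(s_n^{1/k})$. The
$n$'th moment of $k(1-x)^2\,d\tau_k(x)$ is
$\Delta^2\bigl[k(s_n^{1/k}-1)\bigr]$, which tends to $\Delta^2\log s_n$. By
Lemma \ref{lem:basic}(c) there is $\mu\in\M$ with
\begin{equation}\label{eq:second}
\wh\mu(n)=\Delta^2\log s_n,\quad n=0,1,\ldots.
\end{equation}
Given {\it any} such $\mu$, define $b,\sigma$ by (\ref{eq:mu}) and put
$a=\log s_1-b$. By (\ref{eq:diff}) the sequences $\psi(n)$ and $\log s_n$
agree for $n=0,1$ and have the same second differences. So they are equal.

\medskip
``(ii)$\Rightarrow$(iv)'' By Lemma \ref{lem:psi} there is a probability
$\lambda_c$ with $\wh\lambda_c=e^{c\psi}$, and it is a solution for $(s_n^c)$.
Put $\eps=\lambda_1(]0,\infty[)$, which is positive since $s_1>0$. Dominated
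convergence gives
$$
\lambda_c(]0,\infty[)=\lim_{t\downarrow 0}e^{c\psi(t)}=\eps^c .
$$
Hence $\lambda_c$ has the form (\ref{eq:lambda}) with a probability $\rho_c$
on $]0,\infty[$. We have $\wh\rho_c(0)=1$ and
$\wh\rho_c(t)=(e^{\psi(t)}/\eps)^c$ for $t>0$, that is,
$\wh\rho_c=(\wh\rho_1)^c$. Now $\rho_c\diamond\rho_d=\rho_{c+d}$ follows from
Lemma \ref{lem:basic}(a),(b). If $c_k\to c>0$, then by Lemma
\ref{lem:basic}(c),(b) every subsequence of $(\rho_{c_k})$ has a further
subsequence converging weakly to $\rho_c$. So $\rho_{c_k}\to\rho_c$ weakly on
$[0,\infty[$, and also on $]0,\infty[$, where all these measures are
concentrated.

\medskip
``(iv)$\Rightarrow$(iii)'' Let $\omega$ be the image of
$\rho_1=\rho_{1/k}^{\diamond k}$ under $-\log$.

\medskip
``(iii)$\Rightarrow$(i$'$)'' Write $\omega=\omega_k^{*k}$, let $\pi_k$ be the
image of $\omega_k$ under $y\mapsto e^{-y}$, and consider the probability
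\begin{equation}\label{eq:tau}
\tau_k=(1-\eps^{1/k})\delta_0+\eps^{1/k}\pi_k .
\end{equation}
We have $s_0=1$, and for $n\geq 1$ Tonelli's theorem gives
$\bigl(\int x^n\,d\tau_k\bigr)^k=\eps\int e^{-ny}\,d\omega(y)=s_n$. So
$\tau_k$ is a solution for $(s_n^{1/k})$.

\medskip
It remains to treat the case where $(s_n^{c_0})$ is S-determinate. Take any
triple satisfying (ii). By Lemma \ref{lem:psi} and determinacy,
\begin{equation}\label{eq:only}
\mbox{$e^{c_0\psi}$ is the only transform equal to $s_n^{c_0}$ at every
integer $n\geq 0$.}
\end{equation}
We use this three times.

First, suppose $b>0$. Multiply the transform $e^{c_0(\psi(t)-bt^2)}$, which
comes from the triple $(a,0,\sigma)$, by the transform (\ref{eq:sin}) with
$c_0b$ in place of $b$. The product is $e^{c_0\psi(t)}(1+\eta\sin\pi t)$ with
$\eta>0$, contradicting (\ref{eq:only}). Thus $b=0$ and $a=\psi(1)=\log s_1$.

Second, (\ref{eq:only}) shows that all triples satisfying (ii) have the same
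$\psi$. By (\ref{eq:diff}) they have the same $\wh\mu$, hence the same $\mu$
and $\sigma$. We saw above that every solution of (\ref{eq:second}) comes from
such a triple. Therefore $\mu=(1-x)^2\,d\sigma(x)$ is S-determinate.

Third, let $0<c<c_0$ and let $\tau$ be a solution for $(s_n^c)$. Then
(\ref{eq:only}) gives $\wh\tau\,e^{(c_0-c)\psi}=e^{c_0\psi}$, so
$\wh\tau=e^{c\psi}$, and $(s_n^c)$ is S-determinate. Consequently the measures
(\ref{eq:tau}) for $1/k<c_0$ and (\ref{eq:lambda}) for $c<c_0$ depend on
$(s_n)$ alone. The former determine $\eps$ and $\omega_k$, hence $\omega$, in
(iii). The latter determine $\eps$ and $\rho_c$ for $c<c_0$ in (iv), hence
every $\rho_c=\rho_{c/k}^{\diamond k}$. $\quad\square$

\section{An application to Bernstein functions}

Let $f\not\equiv 0$ be a Bernstein function, that is, a continuous function
$f\geq 0$ on $[0,\infty[$ whose derivative is completely monotonic on
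$]0,\infty[$. Then $f'/f$ is completely monotonic, so by Bernstein's theorem
$$
\frac{f'(s)}{f(s)}=\int_0^\infty e^{-sy}\,d\kappa(y),\quad s>0,
$$
for a positive measure $\kappa$. Concavity gives $sf'(s)\leq f(s)$, whence
$\kappa(\{0\})=0$. The next result is from \cite[Theorems 1.1 and 1.2]{B2},
which builds on \cite{BD} and \cite{B1}. Our $\psi$ has the opposite sign to
the one used there.

\begin{thm}\label{thm:bernstein}
Let $\alpha\geq 0$, $\beta>0$, $f(\alpha)>0$ and
$s_n=\prod_{k=0}^{n-1}f(\alpha+k\beta)$. Then (i)--(iv) hold, $\eps=1$, and
$(s_n^c)$ is S-determinate for $c\leq 2$. For $\Rea z\geq 0$ the unique
semigroup in (iv) satisfies $\int_0^\infty x^z\,d\rho_c(x)=e^{c\psi(z)}$,
where
$$
\psi(z)=z\log f(\alpha)+\int_0^\infty
\bigl(e^{-z\beta y}-1-z(e^{-\beta y}-1)\bigr)
\frac{e^{-\alpha y}}{y(1-e^{-\beta y})}\,d\kappa(y).
$$
\end{thm}

{\it Proof:} Integrating $f'/f$ from $\alpha+n\beta$ to $\alpha+(n+1)\beta$
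we get
$$
\Delta^2\log s_n=\int_0^\infty e^{-n\beta y}\,
\frac{e^{-\alpha y}(1-e^{-\beta y})}{y}\,d\kappa(y).
$$
The substitution $x=e^{-\beta y}$ turns this into (\ref{eq:second}) with $\mu$
concentrated on $]0,1[$. So (ii) holds with $b=0$ and $a=\log f(\alpha)$, and
(\ref{eq:psi}) is the stated function.

For $0<x<1$ we have $|x^z-1-z(x-1)|\leq C(1-x)^2$, locally uniformly in
$\Rea z\geq 0$. Hence $\psi$ is continuous in this half-plane and holomorphic
in its interior. In particular $\eps=\lim_{t\downarrow 0}e^{\psi(t)}=1$. The
function $z\mapsto\int x^z\,d\rho_c(x)$ has the same regularity and equals
$e^{c\psi}$ on the positive axis, hence throughout the half-plane.

Finally, concavity gives $f(\alpha+k\beta)\leq K(k+1)$ for a constant $K$, so
$s_n\leq(Kn)^n$ and $\sum_{n\geq 1}(s_n^c)^{-1/(2n)}=\infty$ for $c\leq 2$. By
Carleman's criterion \cite[p.~20]{ST} the divergence of this series implies
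that $(s_n^c)$ is S-determinate. $\quad\square$

\begin{thebibliography}{99}

\bibitem{B1} C. Berg, {\it On powers of Stieltjes moment sequences, I},
J. Theoret. Probab. {\bf 18} (2005), 871--889.

\bibitem{B2} C. Berg, {\it On powers of Stieltjes moment sequences, II},
J. Comput. Appl. Math. {\bf 199} (2007), 23--38. Theorem numbers refer to
arXiv:math/0412340.

\bibitem{BCR} C. Berg, J. P. R. Christensen and P. Ressel, {\it Harmonic
Analysis on Semigroups}, Springer, New York, 1984.

\bibitem{BD} C. Berg and A. J. Dur\'an, {\it A transformation from Hausdorff
to Stieltjes moment sequences}, Ark. Mat. {\bf 42} (2004), 239--257.

\bibitem{Bi} P. Billingsley, {\it Probability and Measure}, 3rd ed., Wiley,
New York, 1995.

\bibitem{DL} P. J. di Dio and L.-L. Langer, {\it The Hadamard product of
moment sequences, diagonal positivity preservers, and their generators},
arXiv:2407.19933.

\bibitem{H} R. A. Horn, {\it The theory of infinitely divisible matrices and
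kernels}, Trans. Amer. Math. Soc. {\bf 136} (1969), 269--286.

\bibitem{JJS} Z. J. Jab\l o\'nski, I. B. Jung and J. Stochel,
{\it Conditional positive definiteness in operator theory}, arXiv:2008.09494.

\bibitem{PV} P. Patie and A. Vaidyanathan, {\it The log-L\'evy moment problem
via Berg-Urbanik semigroups}, arXiv:1806.02644.

\bibitem{Sa} K. Sato, {\it L\'evy Processes and Infinitely Divisible
Distributions}, Cambridge University Press, Cambridge, 1999.

\bibitem{ST} J. A. Shohat and J. D. Tamarkin, {\it The Problem of Moments},
Amer. Math. Soc., New York, 1943.

\bibitem{Si} T. Simon, {\it Moment problems related to Bernstein functions},
Ann. Fac. Sci. Toulouse Math. (6) {\bf 29} (2020), 577--594.

\bibitem{St} T. J. Stieltjes, {\it Recherches sur les fractions continues},
Ann. Fac. Sci. Toulouse {\bf 8} (1894), 1--122; {\bf 9} (1895), 5--47.

\bibitem{Ty} S.-G. Tyan, {\it The structure of bivariate distribution
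functions and their relation to Markov processes}, Ph.D. thesis, Princeton
University, 1975.

\end{thebibliography}

\end{document}
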